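\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\alg}{\overline{\Q}}
\newcommand{\Zbar}{\overline{\Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Sym}{Sym}

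\begin{document}

\title{Algebraic independence of Hecke eigenforms of large weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that linearly independent Hecke eigenforms of a fixed level and sufficiently large weights satisfy no algebraic differential relation of bounded order and degree. We deduce that, for each $n \geq 1$, only finitely many $n$-tuples of distinct newforms of a given level are minimally multiplicatively dependent, and that the weights in a non-degenerate polynomial identity between eigenforms are bounded in terms of the level and the size of the identity. This extends finiteness theorems of Duke, Ghate, Emmons--Lanphier and Richey--Shutty to identities of arbitrary shape. The proof interpolates a hypothetical infinite sequence of identities $p$-adically and obtains from it a crystalline representation with a non-integral Hodge--Tate weight.
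\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\h$ be the upper half plane and put $q = e^{2\pi i z}$. An \emph{eigenform of level $N$} will mean a non-zero holomorphic modular form of positive integral weight on $\Gamma_1(N)$ which is an eigenvector of $T_\ell$ and $\langle \ell \rangle$ for all primes $\ell \nmid N$. It need not be cuspidal or new. Hecke operators do not respect products, so one expects algebraic identities between eigenforms to be rare. Some do occur in small weight. If $\Delta_k$ denotes the normalised cusp form of level one and weight $k \in \{12,16,18,20,22\}$, then
\[ E_4 \Delta_{12} = \Delta_{16}, \qquad \Delta_{16}^2 = \Delta_{12}\Delta_{20}, \qquad \Delta_{16}\Delta_{18} = \Delta_{12}\Delta_{22}. \]

Duke \cite{Duke} and Ghate \cite{Ghate00} showed that there are exactly sixteen identities $f_1f_2 = f_3$ in level one. Ghate \cite{Ghate02} and Johnson \cite{Johnson} treated this equation in higher level. Emmons and Lanphier \cite{EL} allowed any number of factors on the left, and Lanphier and Takloo-Bighash \cite{LTB} replaced the product by a Rankin--Cohen bracket. For general polynomials there is the following result of Richey and Shutty; see also Bao \cite{Bao} for a quadratic equation in higher level.

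\begin{thm}[{\cite[Theorem~1.1]{RS}}]\label{thm:RS}
Fix $P \in \C[X_1, \ldots, X_n]$. The equation $P(f_1, \ldots, f_n) = f$ has only finitely many solutions in normalised eigenforms of level one such that every $f_i$ has smaller weight than $f$.
\end{thm}

In all of these results, one side of the identity consists of a single eigenform whose weight exceeds all the others. The proof of Theorem~\ref{thm:RS} exploits this by comparing the sizes of Fourier coefficients. Without such a distinguished form much less is known. Griffin, Kenshur, Price, Vandenberg-Daves, Xue and Zhu \cite{Griffin} found all multiplicative relations among the Eisenstein series of level one, using the location of their zeros. For cusp forms, to our knowledge, finiteness has been open even for the equation $f_1f_2 = f_3f_4$ in level one.

We settle the finiteness problem for identities of every shape, in every fixed level. We begin with multiplicative relations, where no bound on the exponents is imposed.

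\begin{thm}\label{thm:mult}
Let $N, n \geq 1$ and $s \geq 0$. There exists $k_1 = k_1(N,n,s)$ with the following property. Let $f_1, \ldots, f_n$ be pairwise non-proportional eigenforms of level $N$, at least one of which has weight $\geq k_1$, and let $e_1, \ldots, e_n \in \Z \setminus \{0\}$. Then the zeros and poles of $f_1^{e_1} \cdots f_n^{e_n}$ in $\h$ form more than $s$ orbits under $\Gamma_1(N)$. In particular, this product is not constant.
\end{thm}

Thus only finitely many $n$-tuples of distinct newforms of level $N$ are multiplicatively dependent and have no multiplicatively dependent proper subtuple. The corresponding statement for singular moduli is a theorem of Pila and Tsimerman \cite{PT}.

Write $\theta = q \, d/dq$. For a polynomial $P$ in variables $X_{ij}$, where $1 \leq i \leq n$ and $0 \leq j \leq d$, let $P[f_1, \ldots, f_n]$ be the result of substituting $\theta^j f_i$ for $X_{ij}$. If $P$ has complex coefficients, we call an identity $P[f_1, \ldots, f_n] = 0$ \emph{non-degenerate} when every index $i$ occurs in $P$, no variable divides $P$, and no non-empty proper subsum of the terms of $P[f_1, \ldots, f_n]$ vanishes.

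\begin{thm}\label{thm:poly}
Let $N, n, d \geq 1$. If linearly independent eigenforms $f_1, \ldots, f_n$ of level $N$ satisfy a non-degenerate identity $P[f_1, \ldots, f_n] = 0$ with $\deg P \leq d$, then their weights are bounded in terms of $N, n, d$ alone.
\end{thm}

Both theorems follow from our main result, which is an algebraic independence statement.

\begin{thm}\label{thm:main}
Let $N, n, d \geq 1$. There exists $k_0 = k_0(N,n,d)$ with the following property. Let $f_1, \ldots, f_n$ be linearly independent eigenforms of level $N$ whose weights are all at least $k_0$. Let $P$ be a non-zero polynomial of degree $\leq d$ in the $X_{ij}$, whose coefficients are sums of quasimodular forms on $\Gamma_1(N)$ of weight $\leq d$. Then $P[f_1, \ldots, f_n] \neq 0$.
\end{thm}

\begin{remark}
The weights of the $f_i$ need not be equal, and the bounds are independent of the coefficients of $P$. No conjecture, such as that of Maeda, is assumed. On the other hand, our bounds are ineffective, so we obtain no list of identities. They also depend on the level, unlike those for the particular equations in \cite{Bao, Johnson}.
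\end{remark}

We outline the proof. An infinite sequence of identities spreads out to a $p$-adic analytic family of identities between $q$-series with Euler products. At a general point of this family the weights are not integers. Each series becomes overconvergent when its Euler factors at $Np$ are removed, so it solves a linear difference equation with constant coefficients and overconvergent right-hand side. An algebraic relation between such solutions forces a linear one. From this we find that one of the series is overconvergent even with its Euler factor at $p$ in place. Both of its $p$-stabilisations are then overconvergent, and a theorem of Kisin makes its Galois representation crystalline, which is impossible in non-integral weight. Galois deformations were used to bound the weights of eigenforms in a different problem by Calegari and Talebizadeh Sardari \cite{CS}.

Section~\ref{sec:diff} contains the difference algebra. In Section~\ref{sec:oc} we construct the fields of overconvergent series to which it is applied. In Section~\ref{sec:hecke} we recall what is needed about the $p$-adic Hecke algebra and prove an overconvergence criterion. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Theorems~\ref{thm:mult} and~\ref{thm:poly} are deduced in Section~\ref{sec:cor}.

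Throughout, $p \geq 5$ is a prime, to be chosen in Section~\ref{sec:proof}, and $\ell$ denotes a prime. We fix embeddings of $\alg$ into $\C$ and $\alg_p \subset \C_p$. We write $V_m$ for the substitution $q \mapsto q^m$. For $f = \sum a_m(f) q^m$ and $M > 1$, we put
\[ f^{[M]} = \sum_{(m,M)=1} a_m(f) q^m. \]

\section{Difference equations}\label{sec:diff}

Let $\cP = \bigcup_{m} \C_p((q^{1/m}))$ be the field of Puiseux series. It is algebraically closed, and each $V_\ell$ is an automorphism of it. In this section we prove a statement of Kolchin--Ostrowski type for several of these automorphisms at once. For a single one, such statements are familiar from Mahler's method; see \cite{Nishioka}. Tensor products in this section are over $\C_p$.

\begin{lem}\label{lem:const}
Let $\tau$ be an automorphism of a $\C_p$-vector space $W$, and let $\sigma = V_\ell \otimes \tau$ act on $\cP \otimes W$. Every finite-dimensional $\cP$-subspace $\cN$ with $\sigma \cN \subset \cN$ has the form $\cP \otimes W'$ for a subspace $W' \subset W$.
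\end{lem}

\begin{proof}
We have $\sigma \cN = \cN$. The smallest subspace $W''$ with $\cN \subset \cP \otimes W''$ is therefore stable under $\tau$, so we may assume that $W$ is finite-dimensional. Let $\xi \in \cP \otimes \bigwedge^{\dim \cN} W$ be a Pl\"ucker vector of $\cN$, scaled so that its coordinates involve no negative power of $q$ and one of them equals $1$. Then $\sigma \xi = u \xi$, where $u$ is a coordinate of $\sigma\xi$. As $\tau$ is invertible, $u$ has non-zero constant term.

Suppose that $\xi$ is not constant, and let $e$ be the least positive exponent occurring in it. All positive exponents in $\sigma\xi$ and in $u$ are at least $\ell e$. The same then holds for $\xi = u^{-1}\sigma\xi$, a contradiction. So $\xi$ is constant.
\end{proof}

\begin{prop}\label{prop:ostrowski}
Let $\ell_1, \ldots, \ell_s$ be primes and let $Q_1, \ldots, Q_s \in \C_p[Y]$ be non-zero. Let $\cA \supset \C_p$ be an algebraically closed subfield of $\cP$ with $V_{\ell_t}\cA = \cA$ for all $t$. Suppose that $h_1, \ldots, h_r \in \cP$ satisfy
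\begin{equation}\label{eq:difference}
Q_1(V_{\ell_1}) \cdots Q_s(V_{\ell_s})\, h \in \cA
\end{equation}
and are algebraically dependent over $\cA$. Then some non-trivial $\C_p$-linear combination of $h_1, \ldots, h_r$ lies in $\cA$.
\end{prop}

\begin{proof}
Let $W$ be the space of all solutions $h \in \cP$ of \eqref{eq:difference}, taken modulo $\cA$. Let $\cN$ be the kernel of
\[ \cP \otimes W \longrightarrow \Omega_{\cP/\cA}, \qquad u \otimes h \mapsto u \, dh. \]
It is stable under each $\sigma_t = V_{\ell_t} \otimes V_{\ell_t}$. The $dh_i$ are linearly dependent over $\cP$, so it suffices to show that $\cN = 0$.

Let $W_t \subset W$ be the kernel of $Q_1(V_{\ell_1}) \cdots Q_t(V_{\ell_t})$, so that $W_0 = 0$ and $W_s = W$. Put $\cN_t = \cN \cap (\cP \otimes W_t)$, and suppose inductively that $\cN_{t-1} = 0$. Then $\cN_t$ embeds in $\cP \otimes (W_t/W_{t-1})$. Since $Q_t(V_{\ell_t})$ kills $W_t/W_{t-1}$, the iterates under $\sigma_t$ of any element of $\cN_t$ span a finite-dimensional $\cP$-subspace of $\cN_t$. By Lemma~\ref{lem:const}, this subspace is spanned by elements $1 \otimes h$. For such an element $dh = 0$, so $h$ is algebraic over $\cA$, and hence $h \in \cA$. Thus $\cN_t = 0$.
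\end{proof}

We also record that, for $Q \in \C_p[Y]$ non-zero and $h \in \cP$,
\begin{equation}\label{eq:kernel}
Q(V_\ell)h = 0 \quad \Longrightarrow \quad h \in \C_p.
\end{equation}
Indeed, $Q(V_\ell)$ also kills $h - a_0(h)$, and if this series is non-zero then its images under the powers of $V_\ell$ have distinct orders.

\section{Overconvergent $q$-series}\label{sec:oc}

Put $E = E_{p-1}$, normalised so that $E \equiv 1 \bmod p$. For $s \in \Zbar_p$, the binomial series $(1+y)^s$ converges for $|y| \leq |p|^{1/2}$. In particular, the series $E^s$ is defined.

\subsection{Fields of overconvergent series}

Let $Z_M$ be the connected component of the cusp $\infty$ in the ordinary locus of the connected modular curve $X(M)$ over $\C_p$. Here $M$ may be divisible by $p$. This affinoid has irreducible reduction, and the supremum norm of a function on it equals the supremum $\| \cdot \|$ of the absolute values of its $q$-coefficients. Let $\cO_M^\dagger \subset \cP$ be the ring of $q$-expansions of functions analytic on a strict neighbourhood of $Z_M$, and put $\cO^\dagger = \bigcup_M \cO^\dagger_M$. As $r \to 1^-$, the components of $\{|E| \geq r\}$ containing $\infty$ form a cofinal system of strict neighbourhoods. They are finite over the corresponding regions of $X(1)$, so $\cO^\dagger$ is algebraic over $\cO_1^\dagger$.

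\begin{definition}
Let $\cK_0$ be the algebraic closure in $\cP$ of the fraction field of $\cO^\dagger$. For $\kappa \in \Zbar_p$, put $\cK_\kappa = E^{\kappa/(p-1)}\cK_0$. Let $\cA_0$ be the algebraic closure of the field generated by all the $\cK_\kappa$, and let $\cA$ be the algebraic closure of $\cA_0(E_2)$.
\end{definition}

A meromorphic modular form $f$ of weight $k$ and any level lies in $\cK_k$, since $f^{p-1}/E^k$ is algebraic over $\C_p(j)$. So $\cA$ contains all quasimodular forms. Note also that
\begin{equation}\label{eq:power}
u \in \cO^\dagger, \quad \|u - 1\| \leq |p|, \quad s \in \Zbar_p \quad \Longrightarrow \quad u^s \in \cO^\dagger,
\end{equation}
because $|u-1| \leq |p|^{1/2}$ on some strict neighbourhood.

A substitution $\gamma \colon z \mapsto az+b$, with $a \in \Q_{>0}$ and $b \in \Q$, acts on $\cP$ by $q^r \mapsto e^{2\pi i br}q^{ar}$. It is induced by maps $X(M') \to X(M)$ which are defined by isogenies and preserve $\infty$, so it preserves $\cO^\dagger$. Applying \eqref{eq:power} to $\gamma E/E$, we see that $\gamma$ preserves each $\cK_\kappa$, and hence $\cA_0$. It also preserves $\cA$, since $\gamma E_2 - a^{-1}E_2$ is a modular form.

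The usual formula for the Serre derivative extends as follows:
\begin{equation}\label{eq:serre}
\theta u - \tfrac{\kappa}{12} E_2 u \in \cK_{\kappa+2} \quad \text{for } u \in \cK_\kappa.
\end{equation}
For $u \in \cO^\dagger$ this holds because $\theta u = (du/dj)\,\theta j$. It follows for $u \in \cK_0$ by differentiating a minimal polynomial, and for $u = E^{\kappa/(p-1)}$ from the classical case $u = E$. Since $12\,\theta E_2 = E_2^2 - E_4$, we conclude that $\theta \cA \subset \cA$.

\subsection{Katz modular forms}

Let $M \geq 5$ be prime to $p$. Katz's ring of tame level $M$ over $\C_p$ is the completion, for the norm $\|\cdot\|$, of the ring of finite sums of modular forms on $\Gamma_1(M)$; see \cite{Katz, Gouvea}. The group $\Z_p^\times$ acts on it by ring automorphisms, with $u$ acting on classical forms of weight $k$ as $u^k$. By a \emph{Katz form of weight $\kappa \in \Zbar_p$} we mean an eigenvector for $\Z_p^\times$ on which each $u \in 1 + p\Z_p$ acts as $u^\kappa$. Examples are $E^{\kappa/(p-1)}$, the series $E_2$, and the classical forms on $\Gamma_1(M) \cap \Gamma_0(p^r)$.

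Let $f$ be a Katz form of weight $\kappa$, and choose $a \in \Z$ such that $\mu_{p-1} \subset \Z_p^\times$ acts on $f$ by $u \mapsto u^a$. Then $fE^{(a-\kappa)/(p-1)}$ is a section of $\omega^a$ on the ordinary locus of $X_1(M)$. The form $f$ is \emph{overconvergent} if this section extends to a strict neighbourhood; see \cite[\S B4]{Coleman}. In that case $f \in \cK_\kappa$. We need a converse. Its second step is a case of the continuation theorem of Bosch, Dwork and Robba \cite{BDR}.

\begin{lem}\label{lem:algoc}
A Katz form of weight $\kappa \in \Zbar_p$ which lies in $\cA_0$ is overconvergent.
\end{lem}

\begin{proof}
Let $f$, $M$, $a$ be as above, with $a$ negative and such that there is a non-zero modular form $h$ of weight $-a$ on $\Gamma_1(M)$. Then $g = hfE^{(a-\kappa)/(p-1)}$ lies in $\cA_0$ and is a function on $Y_1$, where $Y_r = \{|E| \geq r\} \subset X_1(M)$. For $r$ close to $1$ the form $h$ has no zero in $Y_r \setminus Y_1$, so it suffices to extend $g$ to some $Y_r$ with $r<1$.

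There is a finite relation $\sum_s E^s P_s(g) = 0$ with the $P_s \in \cO_1^\dagger[T]$ not all zero. The group $1 + p\Z_p$ acts on its terms by distinct characters, so every term vanishes. Choose a non-zero $P \in \cO_1^\dagger[T]$ of least degree with $P(g) = 0$. Then $\delta = \|P'(g)\| > 0$. After scaling, we may assume that $g$ and the coefficients of $P$ have norm $< 1$.

Choose an overconvergent function $g_0$ with $\|g - g_0\| < \delta^2$. Then $\|P'(g_0)\| = \delta$ and $\|P(g_0)\| < \delta^2$. Let $Y_r'$ be obtained from $Y_r$ by removing the finitely many ordinary residue discs on which $|P'(g_0)|$ is not identically $\delta$. For $r$ close to $1$, the function $P'(g_0)$ is invertible on $Y_r'$, and $g_0$, the coefficients of $P$ and $P(g_0)/P'(g_0)^2$ all have supremum norm $<1$ there. Hensel's lemma gives a root $g_1$ of $P$ on $Y_r'$, and its uniqueness assertion gives $g_1 = g$ on $Y_1'$. So $g$ and $g_1$ glue to a function on $Y_1 \cup Y_r' = Y_r$.
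\end{proof}

Coleman, Gouv\^ea and Jochnowitz \cite{CGJ} proved that $E_2$ is not overconvergent. By Lemma~\ref{lem:algoc}, it is therefore transcendental over $\cA_0$. This lets us pass from $\cA$ to $\cA_0$ and remove derivatives.

\begin{lem}\label{lem:descent}
Let $\kappa \in \Zbar_p \setminus \Z$ and $a, b \in \C_p$. Let $G \in \C_p[[q]]$ satisfy $G = G^{[\ell]}$ for some $\ell$, and suppose that
\[ F = (1 - aV_p + bV_p^2)\,G \in \cK_\kappa. \]
If $\theta^j G \in \cA$ for some $j \geq 0$, then $G \in \cA_0$.
\end{lem}

\begin{proof}
Let $\partial$ be the derivation of $\cA$ over $\cA_0$ with $\partial E_2 = 12$. Its kernel is $\cA_0$. Evaluating on $\cA_0$ and on $E_2$ shows that $\partial V_p = p^{-1}V_p\partial$ and that $\partial$ commutes with rational translations of $z$. By \eqref{eq:serre} and induction, $\theta^jF$ is a polynomial of degree $j$ in $E_2/12$ over $\cA_0$, with leading coefficient $\kappa(\kappa+1)\cdots(\kappa+j-1)F$. So $\partial^j\theta^jF = cF$ for some $c \in \C_p^\times$. Applying $\partial^j$ to
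\[ (1 - ap^jV_p + bp^{2j}V_p^2)\,\theta^jG = \theta^jF, \]
we obtain $(1 - aV_p + bV_p^2)(\partial^j\theta^jG - cG) = 0$. Hence $G \in \cA$, by \eqref{eq:kernel}.

Now $(1 - ap^{-1}V_p + bp^{-2}V_p^2)\,\partial G = \partial F = 0$, so $\partial G$ is a constant. Applying $\partial$ to the identity $\sum_{r=1}^{\ell} G(z + r/\ell) = 0$ shows that this constant is zero.
\end{proof}

\section{The $p$-adic Hecke algebra}\label{sec:hecke}

In this section $N \geq 5$ is prime to $p$. Frobenius elements are geometric, and the cyclotomic character $\varepsilon$ has Hodge--Tate weight $-1$. Thus an eigenform of weight $k$, character $\chi$ and eigenvalues $a_\ell$ has a Galois representation with Frobenius polynomials $X^2 - a_\ell X + \chi(\ell)\ell^{k-1}$ and Hodge--Tate weights $0, k-1$.

\subsection{Eigenvalue systems and Galois representations}

We refer to \cite{Emerton} and \cite[\S 6]{Pan22} for the following. For an open subgroup $K \subset \GL_2(\Z_p)$, let $Y_K$ be the open adelic modular curve of full tame level $N$ and level $K$ at $p$. Completed cohomology is
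\[ \tH^i = \varprojlim_e \varinjlim_K H^i(Y_K, \Z/p^e), \qquad i = 0, 1. \]
It is torsion-free, and $\tH^i/p^e = \varinjlim_K H^i(Y_K, \Z/p^e)$. Let $\TT = \Z_p[t_\ell, s_\ell : \ell \nmid Np]$ be the abstract Hecke algebra, normalised so that Frobenius at $\ell$ satisfies $X^2 - t_\ell X + s_\ell$ on $\tH^1$. Define $t_m$ for $(m, Np) = 1$ by
\[ \sum_m t_m m^{-x} = \prod_{\ell \nmid Np} (1 - t_\ell \ell^{-x} + s_\ell \ell^{-2x})^{-1}. \]
By the Eichler--Shimura isomorphism, $\TT$ acts semisimply on $H^1(Y_K, \Sym^{k-2}\Q_p^2)$, through the eigenvalue systems of the modular forms of weight $k$ on $Y_K$.

Let $\bT$ be the inverse limit of the images of $\TT$ in $\operatorname{End} H^1(Y_K, \Z_p)$. This is a complete semilocal Noetherian ring with finite residue fields, and it carries a continuous two-dimensional pseudocharacter of $G_\Q$. So a continuous homomorphism $\lambda \colon \bT \to \Zbar_p$ has an associated semisimple representation $\rho_\lambda$ over $\alg_p$. There is a continuous character $w \colon \Z_p^\times \to \bT^\times$ with $w(\ell) = \ell s_\ell$ for $\ell \equiv 1 \bmod N$, $\ell \neq p$. We say that $\lambda$ has \emph{weight} $\kappa \in \Zbar_p$ if $\lambda(w(u)) = u^\kappa$ for $u \in 1 + p\Z_p$. The two Hodge--Tate--Sen weights of $\rho_\lambda$ then have sum $\kappa - 1$. An eigenform $g$ of level $N$ and weight $k \geq 3$ gives a homomorphism $\lambda_g$ of weight $k$.

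The next lemma is known; compare \cite{Pan25}. Its proof is the argument of Ash and Stevens \cite{AS}.

\begin{lem}\label{lem:affinoid}
There is a $\Q_p$-affinoid algebra $\mathcal{T}$ and a continuous homomorphism $\bT \to \mathcal{T}$ through which $\lambda_g$ factors, for every eigenform $g$ of level $N$ and weight $\geq 3$.
\end{lem}

\begin{proof}
Let $K = 1 + pM_2(\Z_p)$, and let $I \subset \TT$ be the annihilator of $H^1(Y_K, \mathbb{F}_p)$. It has finite index. The local system $L = \Sym^{k-2}\Z_p^2$ is constant modulo $p$, so $I$ maps $H^1(Y_K, L)$ into $pH^1(Y_K, L)$. Hence $\lambda_g(I) \subset p\Zbar_p$ for all $g$. The ideal $I\bT$ is open. Let $y_1, \ldots, y_r$ generate its intersection with the Jacobson radical of $\bT$. Then $\bT$ is finite over $\Z_p[[y_1, \ldots, y_r]]$, and we take $\mathcal{T}$ to be its base change to $\Q_p\langle y_1/p, \ldots, y_r/p\rangle$.
\end{proof}

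The first part of this proof works for every prime, including those dividing $6N$. It shows that eigenforms of level $N$ have only finitely many semisimple residual representations at any given prime.

We shall use the following four results.

\begin{thm}\label{thm:inputs}
\hfill
\begin{enumerate}
\item Let $\cR$ be an affinoid domain with a continuous homomorphism $\bT \to \cR$. If $0$ is a Hodge--Tate--Sen weight of the associated representation at a Zariski dense set of points of $\cR$, then it is one at every point.
\item Let $\lambda \colon \bT \to \Zbar_p$ be continuous, with $\rho_\lambda|_{G_{\Q_p}}$ irreducible. Then the $\lambda$-eigenspace in $\tH^1 \otimes \alg_p$ is non-zero. If the Hodge--Tate--Sen weights are $0, \kappa - 1$, then its locally analytic vectors have the infinitesimal character of highest weight $(0, 2-\kappa)$.
\item A Katz form of weight $\kappa$ which is an eigenvector of $U_p$ with unit eigenvalue is overconvergent.
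\item Let $f$ be a normalised overconvergent Hecke eigenform with Galois representation $\rho$ and $U_p$-eigenvalue $\alpha \neq 0$. Then $\alpha$ is an eigenvalue of Frobenius on $D_{\mathrm{cris}}(\rho|_{G_{\Q_p}})$.
\end{enumerate}
\end{thm}

Part (1) is Sen's theory in families, applied to a pseudocharacter; see the proof of \cite[Theorem~4.3]{Pan25}, or \cite[\S\S 7.5, 7.8]{BC}. The non-vanishing in (2) comes from Pan's extension of Emerton's local--global compatibility \cite[Corollary~6.3.6]{Pan22}. For the infinitesimal character see \cite[\S\S 5.1, 6.1]{Pan22} and \cite{DPS}; for an integer $\kappa \geq 2$ it is that of the dual of $\Sym^{\kappa-2}$. For (3) see \cite[\S 6]{Pilloni}. Part (4) is \cite[Theorem~6.3]{Kisin}.

\subsection{A criterion for overconvergence}

For integral $\kappa$, Pan showed that a system $\lambda$ as in Theorem~\ref{thm:inputs}(2) comes from an overconvergent eigenform \cite[Theorem~6.4.11]{Pan22}. We need a statement about $q$-expansions in non-integral weight, and we derive it directly from Theorem~\ref{thm:inputs}(2).

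\begin{prop}\label{prop:oc}
Let $\lambda \colon \bT \to \Zbar_p$ be continuous of weight $\kappa \in \Zbar_p$. Suppose that $\rho_\lambda|_{G_{\Q_p}}$ is irreducible and has $0$ as a Hodge--Tate--Sen weight. Then
\[ F = \sum_{(m, Np) = 1} \lambda(t_m) q^m \in \cK_\kappa. \]
\end{prop}

\begin{proof}
We approximate $F$ by sums of classical forms of weight at most $e+1$, with an error which is exponentially small in $e$. Implied constants are independent of $e$.

\emph{Step 1: a harmonic orbit map.} Let $\mathfrak{o}$ be the ring of integers of a finite extension of $\Q_p$ containing the values of $\lambda$, and put $H = \tH^1 \otimes \mathfrak{o}$. The $\lambda$-eigenspace of $H[1/p]$ is a non-zero admissible Banach representation, so it contains a non-zero locally analytic vector $v$ by \cite{ST}. Scale $v$ to be a primitive element of $H$. For a sufficiently large $r$, the function $\Phi(g) = g^{-1}v$ on $K = 1 + p^rM_2(\Z_p)$ has an expansion
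\[ \Phi(1 + p^ry) = \sum_I v_I y^I, \qquad v_I \in p^{|I|}H, \]
in the entries of $y$.

Let $\square = \partial_{11}\partial_{22} - \partial_{12}\partial_{21}$ be Cayley's operator on $M_2$, and call a function harmonic if $\square$ kills it. The harmonic forms of degree $k$ are the matrix coefficients of $\Sym^k$. The operator $\det \cdot\, \square$ on $\GL_2$ is bi-invariant. So there is a central element $\zeta$ of the enveloping algebra such that $\det \cdot\, \square$ sends $g \mapsto g^{-1}v'$ to $g \mapsto g^{-1}\zeta v'$, for every locally analytic vector $v'$ of any representation. It follows that $\zeta$ kills the dual of $\Sym^k$ for every $k \geq 0$. Its eigenvalue in highest weight $(0,x)$ is a polynomial in $x$, which must then vanish identically. By Theorem~\ref{thm:inputs}(2) we have $\zeta v = 0$. Thus $\Phi$ is harmonic, and so is each of its homogeneous parts in $y$.

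Let $\cH$ be the module of harmonic polynomials in $\Z_p[y]$ of degree $< e$, with $K$ acting by right translation. It is a direct summand of $\Z_p[y]$ as a $\Z_p$-module, and $\cH[1/p]$ is a sum of copies of $\Sym^k\Q_p^2$ with $k < e$. Since $\gamma\Phi(g\gamma) = \Phi(g)$ for $\gamma \in K$, reduction modulo $p^e$ gives an element
\[ \overline{\Phi} \in (\cH \otimes H/p^e)^K. \]

\emph{Step 2: congruences with classical forms.} The adelic group acts on $\tH^0$ through the determinant, so $\ell t_\ell^2 - (\ell+1)^2s_\ell$ kills $\tH^0$ for all $\ell \nmid Np$. If $\lambda$ killed all these elements, then $\operatorname{ad}^0\rho_\lambda$ would have trace $1 + \varepsilon + \varepsilon^{-1}$, and $\rho_\lambda$ would be reducible. So we may fix one of them, say $\tau$, with $\lambda(\tau) \neq 0$.

As $Y_K$ is an open curve, $H^1(Y_K, \cH)$ surjects onto $H^1(Y_K, \cH/p^e)$. By the Hochschild--Serre sequence, the cokernel of
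\[ H^1(Y_K, \cH) \longrightarrow (\cH \otimes \tH^1/p^e)^K \]
embeds in $H^2(K, \cH \otimes \tH^0/p^e)$, and so it is killed by $\tau$. The torsion of $H^1(Y_K, \cH)$ comes from $H^0(Y_K, \cH \otimes \Q_p/\Z_p)$, so it too is killed by $\tau$. Let $J \subset \TT$ be the annihilator of $H^1(Y_K, \cH[1/p])$. Then $\tau^2J$ kills $\overline{\Phi}$. The constant term of $\Phi$ is $v$, and therefore $\lambda(\tau)^2\lambda(J) \subset p^e\mathfrak{o}$.

The ring $\TT/J$ is reduced, and finite free over $\Z_p$. Hence $\lambda(\tau)^2\lambda \bmod p^e$ lifts to a $\Z_p$-linear map $\TT/J \to \mathfrak{o}$, and this map is a $\alg_p$-linear combination of ring homomorphisms. These are the systems $\lambda_g \colon \TT \to \Zbar_p$ of eigenforms $g$ of level $(Np^r)^2$ and weight between $2$ and $e+1$, which we may take to have $a_1(g) = 1$. So there are $c_g \in \alg_p$ such that
\[ \Big| \lambda(b) - \sum_g c_g\lambda_g(b) \Big| = O(p^{-e}) \quad \text{uniformly for } b \in \TT. \]
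Let $g_k$ be the sum of $c_g\, g^{[Np]}$ over those $g$ of weight $k$. This is a modular form whose level is independent of $e$. Take $b = \ell s_\ell t_m$, where $\ell \equiv 1 \bmod (Np^r)^2$. Such primes are dense in $1 + p^{2r}\Z_p$, so
\begin{equation}\label{eq:approx}
\Big\| u^\kappa F - \sum_{k=2}^{e+1} u^k g_k \Big\| = O(p^{-e}) \quad \text{uniformly for } u \in 1 + p^{2r}\Z_p.
\end{equation}

\emph{Step 3: passage to weight zero.} There is a meromorphic modular form $h$ of weight one on some $X(M)$, with no zero or pole on $Z_M$, whose $q$-expansion is congruent to $1$ modulo $p^{2r}$. Indeed, the component of $\infty$ in the ordinary locus of $X_1(Np^{2r})$ is the generic fibre of an affine Igusa cover, on which $\omega/p^{2r}$ has a generator with $q$-expansion $1$. We lift this generator and approximate the lift by a rational section. Enlarge $M$ so that all the $g_k$ are forms on $X(M)$.

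Write $u = 1 + p^{2r}x$ in \eqref{eq:approx}. Replace $u^\kappa$ by its Taylor polynomial in $x$ of degree $e+1$. Since $|i!|^{-1} \leq p^{i/4}$, this causes an error $O(p^{-3e/4})$ whenever $\|x\| \leq 1$. We are left with a polynomial in $x$ of degree $\leq e+1$ which is $O(p^{-3e/4})$ on $\Z_p$. Its coefficients in the basis $\binom{x}{i}$ obey the same bound, so its coefficients in the basis $x^i$ are $O(p^{-e/2})$. We may therefore substitute the $q$-series $h^{-1}$ for $u$, and we obtain
\[ \| h^{-\kappa}F - \phi_e \| = O(p^{-e/2}), \qquad \text{where } \phi_e = \sum_{k=2}^{e+1} g_kh^{-k}. \]

\emph{Step 4: continuation.} The difference $\phi_{e+1} - \phi_e$ is a rational function on $X(M)$, of norm $O(p^{-e/2})$ on $Z_M$. Its polar divisor is at most $e+2$ times the divisor of zeros of $h$. Like any affinoid in a smooth projective curve, $Z_M$ has the form $\{|t| \leq 1\}$ for a rational function $t$; see \cite{FM}. Let $b_1, \ldots, b_\mu$ be a basis over $\C_p[t]$ of the ring of rational functions which are regular away from the poles of $t$. It is also a basis of $\cO(Z_M)$ over $\C_p\langle t\rangle$. There is a polynomial $Q$, independent of $e$, with $Q(0) = 1$ and all roots of absolute value $>1$, such that
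\[ Q(t)^{e+2}(\phi_{e+1} - \phi_e) = \sum_i \psi_i(t)b_i, \qquad \psi_i \in \C_p[t]. \]
The $\psi_i$ have Gauss norm $O(p^{-e/2})$. Taking traces against the dual basis shows that they have degree $O(e)$. If $R > 1$ is close enough to $1$, it follows that $\phi_{e+1} - \phi_e$ is $O(p^{-e/4})$ on the strict neighbourhood $\{|t| \leq R\}$. So $h^{-\kappa}F \in \cO^\dagger$. Finally, $h^\kappa \in \cK_\kappa$, by \eqref{eq:power} applied to $h^{p-1}/E$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Suppose that the theorem fails for some $N, n, d$. Replacing $N$ by a multiple, we may assume that $N \geq 5$.

\subsection{A family of identities}

Call $g$ \emph{primitive} if it is either a normalised newform of level dividing $N$, or the Eisenstein series with $a_1(g) = 1$ attached to a pair of primitive characters whose conductors have product dividing $N$. We only consider weights $k \geq 3$. For such $g$,
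\begin{equation}\label{eq:euler}
\sum_{m \geq 1} a_m m^{-x} = \prod_\ell (1 - a_\ell \ell^{-x} + b_\ell \ell^{-2x})^{-1},
\end{equation}
where $a_\ell, b_\ell$ are algebraic integers and $b_\ell = \chi(\ell)\ell^{k-1}$ for $\ell \nmid N$.

Primitive forms have only finitely many residual representations at a fixed prime of $\alg$ above $3$. Choose $p \nmid 6N$ whose Frobenius is conjugate to complex conjugation in all of them. Then $a_p \equiv 0$ and $b_p \equiv -1$ modulo that prime, for every primitive $g$. So the roots $\alpha, \beta$ of $X^2 - a_pX + b_p$ are distinct. Order them so that $|\beta| \leq |\alpha|$ in $\C_p$. Then $0 < |\beta| < 1$. As usual, $g$ is called ordinary if $|\alpha| = 1$.

Each eigenform of level $N$ and weight $\geq 3$ is a linear combination of the $V_mg$, with $m \mid N$, for one primitive $g$. We substitute these expressions into a relation $P[f_1, \ldots, f_n] = 0$. The resulting polynomial is non-zero, because the $f_i$ are linearly independent. Translating its variables, we may remove the constant terms of the primitive forms. After decreasing $n$ if necessary, we thus obtain, for $\nu = 1, 2, \ldots$, distinct primitive forms $g_{1,\nu}, \ldots, g_{n,\nu}$, with weights all tending to infinity with $\nu$, and relations
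\begin{equation}\label{eq:relation}
P_\nu\big( \theta^jV_m G_{i,\nu} : 1 \leq i \leq n,\ 0 \leq j \leq d,\ m \mid N \big) = 0,
\end{equation}
where $G_{i,\nu} = g_{i,\nu} - a_0(g_{i,\nu})$. The $P_\nu$ are non-zero members of a fixed finite-dimensional space of polynomials with quasimodular coefficients. This space has a basis defined over $\alg$, and \eqref{eq:relation} is a linear system over $\alg$ for the coordinates of $P_\nu$. So we may take these coordinates to be algebraic and $p$-adically integral, with one of them equal to $1$. Passing to a subsequence, we assume that it is always the same coordinate. We also assume that each index $i$ is either \emph{ordinary} or \emph{non-ordinary}, in the sense that $g_{i,\nu}$ is so for all $\nu$.

Consider the following data, for each $\nu$: the coordinates of $P_\nu$ and, for each $i$, the homomorphism $\lambda_{g_{i,\nu}}$, the weight of $g_{i,\nu}$, its roots $\alpha, \beta$, and its numbers $a_\ell, b_\ell$ for $\ell \mid N$. By Lemma~\ref{lem:affinoid}, they define a $\alg_p$-point $x_\nu$ of a fixed affinoid, namely the product of $(\operatorname{Sp}\mathcal{T})^n$ and a closed unit polydisc. Affinoid algebras are Noetherian, so we may pass to an infinite subsequence for which the ideal $\bigcap_\nu \ker x_\nu$ is maximal among ideals arising in this way. This ideal is prime, since if a product vanishes at all the $x_\nu$ then one factor vanishes at infinitely many. Let $\cR$ be the quotient by it.

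Thus $\cR$ is an affinoid domain in which the $x_\nu$ are Zariski dense. It comes with homomorphisms $\lambda_i \colon \bT \to \cR$, with elements $\kappa_i, \alpha_i, \beta_i$ interpolating the weights and the roots, and with a polynomial $P$ interpolating the $P_\nu$. Formula \eqref{eq:euler} defines series $G_i \in \cR[[q]]$ interpolating the $G_{i,\nu}$. By density, we have $\lambda_i(w(u)) = u^{\kappa_i}$ for $u \in 1 + p\Z_p$, and
\begin{equation}\label{eq:family}
P\big( (\theta^jV_mG_i)_{i,j,m} \big) = 0.
\end{equation}

\subsection{A general point of the family}

\begin{lem}\label{lem:point}
There is a point $x \colon \cR \to \alg_p$ at which the following hold.
\begin{enumerate}
\item For every $i$, we have $\kappa_i \notin \Z$, $\alpha_i \neq \beta_i$, $\alpha_i\beta_i \neq 0$ and $|\beta_i| < 1$.
\item For non-ordinary $i$, we have $|\alpha_i| < 1$, and $\rho_{\lambda_i}|_{G_{\Q_p}}$ is irreducible.
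\item The series $(\theta^jV_mG_i)^{[p]}$, with $i,j,m$ as in \eqref{eq:relation}, are linearly independent.
\end{enumerate}
\end{lem}

\begin{proof}
All conditions except $\kappa_i \notin \Z$ hold at $x_1$. For the irreducibility, note that a reducible crystalline representation with $0$ as a Hodge--Tate weight has a unit Frobenius eigenvalue. For (3), the series $V_m\, g_{i,1}^{[p]}$ are modular forms. They are linearly independent, because different $i$ give different eigenvalue systems and different $m$ give different orders at $\infty$. The sum of the spaces $\theta^jM_k$, for $j \geq 0$ and $k \geq 1$, is direct, as one sees from weights and depths. This gives (3) at $x_1$.

The inequalities hold on an affinoid subdomain $U$ containing $x_1$. Each of the remaining conditions is implied by the non-vanishing of some non-zero elements of $\cR$, countably many in all. For (3) we use a minor of the matrix of coefficients. For irreducibility we use a $4 \times 4$ determinant $\det(\operatorname{tr}\rho_{\lambda_i}(\sigma_a\sigma_b))$, with $\sigma_1, \ldots, \sigma_4 \in G_{\Q_p}$. For the weights we use the elements $\kappa_i - c$ with $c \in \Z$, which are non-zero because $\kappa_i(x_\nu) \to \infty$ in $\Z$.

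By flatness, these elements stay non-zero in the quotient $B$ of $\cO(U)$ by a minimal prime. The domain $B$ is finite over a Tate algebra $\Q_p\langle y_1, \ldots, y_r\rangle \subset B$, and each of our elements divides a non-zero element of this algebra. By Baire's theorem, some point of $\Z_p^r$ is a zero of none of the latter. Take $x$ above it.
\end{proof}

From now on, $G_i$, $\lambda_i$, $\kappa_i$, $\alpha_i$, $\beta_i$ and $P$ denote the specialisations at $x$. For a multiple $M$ of $N$ which is prime to $p$, put
\[ F_{i,\alpha}^M = (1 - \beta_iV_p)\,G_i^{[M]} = \sum_{r \geq 0} \alpha_i^r\, V_p^r\, G_i^{[Mp]}, \]
and define $F^M_{i,\beta}$ by interchanging $\alpha_i$ and $\beta_i$.

\begin{lem}\label{lem:katz}
The series $F^M_{i,\alpha}$ and $F^M_{i,\beta}$ are Katz forms of weight $\kappa_i$. They are normalised Hecke eigenforms with Galois representation $\rho_{\lambda_i}$, and with $U_p$-eigenvalues $\alpha_i$ and $\beta_i$ respectively. Moreover, $G_i^{[Np]} \in \cK_{\kappa_i}$.
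\end{lem}

\begin{proof}
If $i$ is non-ordinary, let $R \subset \cR$ be the image of $\bT$ under the $i$th map, and let $\sum c_mq^m \in R[[q]]$ be the universal version of $G_i^{[Mp]}$. If $i$ is ordinary, adjoin the universal $\alpha_i$ to $R$, and use the universal version of $F^M_{i,\alpha}$ instead. At each $x_\nu$, the unit root is an eigenvalue of a fixed Frobenius lift in $G_{\Q_p}$. So the universal $\alpha_i$ is a root of the characteristic polynomial of this lift. In both cases, then, $R$ is finite over $\bT$ and hence compact. It is therefore the inverse limit of its images $R_\mu$ under $(x_1, \ldots, x_\mu)$, which are reduced and finite free over $\Z_p$.

Let $\varphi \colon R \to \Z_p$ be continuous and $\Z_p$-linear. Modulo any power of $p$, it factors through some $R_\mu$, and it lifts to a linear form on $R_\mu$. This form is a $\alg_p$-linear combination of Galois conjugates of $x_1, \ldots, x_\mu$. Each of these sends $\sum c_mq^m$ to a classical form on $\Gamma_1(M^3) \cap \Gamma_0(p^2)$. Hence $\sum \varphi(c_m)q^m$ lies in Katz's ring of tame level $M^3$. By the same approximation, $u \in \Z_p^\times$ acts on it by replacing $\varphi$ with $\varphi(w(u)\,\cdot\,)$, and similarly for $t_\ell$ and $s_\ell$ with $\ell \nmid Mp$. The restriction of $x$ to $R$ is a finite linear combination of such $\varphi$. So $\sum x(c_m)q^m$ is a Katz form of weight $\kappa_i$ with eigenvalue system $\lambda_i$.

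The operator $V_p$ preserves these properties and does not increase norms. Since $G_i^{[Mp]} = (1 - \alpha_iV_p)F^M_{i,\alpha}$, the series $G_i^{[Mp]}$ has them in both cases. So does $F^M_{i,\beta}$, because $|\beta_i| < 1$. For non-ordinary $i$, so does $F^M_{i,\alpha}$, because $|\alpha_i| < 1$. The eigenvalues of $U_p$ can be read from the $q$-expansions, and $U_\ell$ acts as zero for $\ell \mid M$.

For ordinary $i$, the form $F^N_{i,\alpha}$ is overconvergent by Theorem~\ref{thm:inputs}(3), and the last assertion follows. For non-ordinary $i$, Theorem~\ref{thm:inputs}(1) shows that $0$ is a Hodge--Tate--Sen weight of $\rho_{\lambda_i}$, and we apply Proposition~\ref{prop:oc}.
\end{proof}

\subsection{Completion of the proof}

So far we have drawn no consequence from the relation \eqref{eq:family}. We do so now.

\begin{lem}\label{lem:one}
There are an index $i$ and a multiple $M$ of $N$, prime to $p$, such that $G_i^{[M]} \in \cA_0$.
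\end{lem}

\begin{proof}
Let $a_{i,\ell}, b_{i,\ell}$ be the parameters of $G_i$ in \eqref{eq:euler}. By Lemma~\ref{lem:katz},
\[ \prod_{\ell \mid Np} \big(1 - a_{i,\ell}\ell^jV_\ell + b_{i,\ell}\ell^{2j}V_\ell^2\big)\, \theta^jV_mG_i = \theta^jV_mG_i^{[Np]} \in \cA. \]
So all the series $\theta^jV_mG_i$ satisfy a common condition of the form \eqref{eq:difference}. The polynomial $P$ has coefficients in $\cA$, and it is non-zero because one of its coordinates is $1$. By \eqref{eq:family} and Proposition~\ref{prop:ostrowski}, there are $c_{ijm} \in \C_p$, not all zero, such that
\[ H = \sum_{i,j} H_{ij} \in \cA, \qquad \text{where } H_{ij} = \sum_{m \mid N} c_{ijm}\,\theta^jV_mG_i. \]

Let $\Sigma$ be the set of pairs $(i,j)$ for which some $c_{ijm}$ is non-zero. By Lemma~\ref{lem:point}(3), there is a finite set of positive integers $r$, all prime to $p$, such that the matrix $(a_r(H_{ij}))$, with columns indexed by $\Sigma$, has rank $|\Sigma|$. Let $M$ be the product of $N$ and these integers.

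The operator $h \mapsto \sum_{(s,M)=1} a_{rs}(h)q^s$ on $\C_p[[q]]$ is a linear combination of substitutions $z \mapsto az+b$, so it maps $H$ into $\cA$. If $(s, M) = 1$, then $s$ is prime to $r$ and to $N$, and multiplicativity gives $a_{rs}(H_{ij}) = a_r(H_{ij})\, s^ja_s(G_i)$. Hence
\[ \sum_{(i,j) \in \Sigma} a_r(H_{ij})\,\theta^jG_i^{[M]} \in \cA \]
for each of the chosen $r$. It follows that $\theta^jG_i^{[M]} \in \cA$ for every $(i,j) \in \Sigma$.

Finally, $(1 - \alpha_iV_p)(1 - \beta_iV_p)G_i^{[M]} = G_i^{[Mp]}$. This series is obtained from $G_i^{[Np]}$ by applying a polynomial in the $V_\ell$, so it lies in $\cK_{\kappa_i}$. Lemma~\ref{lem:descent} now gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $i$ and $M$ as in Lemma~\ref{lem:one}. Then $F^M_{i,\alpha}$ and $F^M_{i,\beta}$ both lie in $\cA_0$. By Lemmas~\ref{lem:katz} and~\ref{lem:algoc}, they are overconvergent eigenforms with the same Galois representation $\rho_{\lambda_i}$. Their $U_p$-eigenvalues $\alpha_i, \beta_i$ are distinct and non-zero. By Theorem~\ref{thm:inputs}(4), the space $D_{\mathrm{cris}}(\rho_{\lambda_i}|_{G_{\Q_p}})$ is two-dimensional. So $\rho_{\lambda_i}$ is crystalline at $p$, and its Hodge--Tate weights are integers. But their sum is $\kappa_i - 1$, which contradicts Lemma~\ref{lem:point}(1).
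\end{proof}

\section{Finiteness of identities}\label{sec:cor}

In Theorems~\ref{thm:mult} and~\ref{thm:poly}, some of the eigenforms may have small weight. We absorb these into the coefficients of the polynomial. In each proof we suppose that there is a sequence of counterexamples whose largest weights tend to infinity. After passing to a subsequence and renumbering, there is $r \geq 1$ such that the weights of $f_1, \ldots, f_r$ tend to infinity, while those of $f_{r+1}, \ldots, f_n$ stay bounded.

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Put $\phi = \prod f_i^{e_i}$. Let $z_1, \ldots, z_t$, with $t \leq s$, represent the orbits of its zeros and poles in $\h$. Put
\[ u = \prod_{a=1}^t \big(E_4^3 - j(z_a)\Delta_{12}\big), \qquad v = u\,\frac{\theta\phi}{\phi}. \]
Up to a multiple of $E_2$, the function $\theta\phi/\phi$ is a meromorphic modular form of weight two, regular at the cusps, with only simple poles, all in the orbits of the $z_a$. So $v$ is a holomorphic quasimodular form on $\Gamma_1(N)$ of weight at most $12s+2$.

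Choose a basis $g = (g_1, \ldots, g_m)$ of the span of $f_1, \ldots, f_r$ from among these forms. For $i \leq r$, write $f_i = L_i(g)$. The linear forms $L_i$ are pairwise non-proportional. Consider the polynomial
\[ P(X, Y) = \prod_{i \leq r} L_i(X) \prod_{i > r} f_i \cdot \bigg( u\sum_{i \leq r} e_i\frac{L_i(Y)}{L_i(X)} + u\sum_{i > r} e_i\frac{\theta f_i}{f_i} - v \bigg). \]
It has degree $r$, and its coefficients are quasimodular forms of bounded weight. It is non-zero, since modulo $L_1(X)$ it is a non-zero multiple of $L_1(Y)L_2(X)\cdots L_r(X)$. By construction $P(g, \theta g) = 0$. Far enough along the sequence, this contradicts Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Write $P = \sum_\mu P_\mu\,\mu$, where $\mu$ runs over distinct monomials in the $X_{ij}$ with $i \leq r$, and the $P_\mu$ are non-zero polynomials in the remaining variables. The series $P_\mu[f_{r+1}, \ldots, f_n]$ are sums of quasimodular forms of bounded weight. Far enough along the sequence, Theorem~\ref{thm:main} shows that they all vanish. As no proper subsum of the identity vanishes, only one monomial $\mu$ occurs. It is not constant, because the index $1$ occurs in $P$. So some variable divides $P$, contrary to non-degeneracy.
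\end{proof}

\end{document}
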